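\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular values and widths for BV functions]{Exact asymptotics of singular values and Kolmogorov widths for functions of bounded variation}
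\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u(t,x)$ be a bounded function of bounded variation on $(0,1)\times\R^d$, and let $s_n$ be the singular values of the integral operator with kernel $u$. We prove that $ns_n$ converges, and we compute the limit from the jumps of $u$. For $d=1$ nothing more is assumed. For $d\ge2$ it suffices that the jumps travel at finite speed, and some such condition is necessary. If $t\mapsto u(t)$ is $\frac12$-H\"older in $L^2$, we also compute $\lim\sqrt n\,d_n$, where $d_n$ is the Kolmogorov width of the trajectory. In particular, we obtain the exact form of the Kolmogorov barrier for scalar conservation laws with bounded BV data in every dimension: the limit exists, and it is positive precisely when some discontinuity moves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
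How well a function of two variables can be approximated by sums of products is a basic question in operator theory, approximation theory and numerical analysis. The relation between the smoothness of a kernel and the decay of its singular values is classical (see \cite{BS}). Discontinuous kernels have recently received much attention in model reduction, where they are the main obstacle to linear methods (see the survey \cite{HPU}).

We first recall the quantities involved. Let $I=(0,1)$ and let $u\in L^2(I\times\R^d)$ be real-valued. Write $u(t)=u(t,\cdot)$, and let $s_1(u)\ge s_2(u)\ge\cdots$ be the singular values of
\[
T_u:L^2(\R^d)\to L^2(I),\qquad T_uf(t)=\int_{\R^d}u(t,x)f(x)\,dx .
\]
The Kolmogorov width and the average width of the trajectory are
\[
d_n(u)=\inf_{Y}\sup_{t\in I}\dist(u(t),Y),\qquad
\delta_n(u)=\inf_Y\Big(\int_I\dist(u(t),Y)^2dt\Big)^{1/2},
\]
where $Y$ runs over the subspaces of $L^2(\R^d)$ of dimension at most $n$. One has $\delta_n(u)^2=\sum_{k>n}s_k(u)^2$. This is the error of the proper orthogonal decomposition.

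The following is known when $u$ has jumps.

(1) The limit of $ns_n$ has been found for kernels with special structure, such as weighted Volterra kernels \cite{EEH} and Hankel kernels with a jump \cite{GLP,PY}. For Hardy operators with two variable limits, whose kernels jump on two curves, asymptotic estimates were obtained by Lomakina \cite{Lo}.

(2) The trajectory of $1_{\{0<x<t\}}$ is the Wiener spiral. The asymptotics of its widths go back to Ismagilov \cite{Is}; see also \cite{IU}.

(3) Ohlberger--Rave \cite{OR} proved $d_n\ge cn^{-1/2}$ for the linear advection of a step, and Greif--Urban \cite{GU} did so for an example involving the wave equation. Arbes--Greif--Urban \cite{AGU} computed $d_n$ exactly for $u(t,x)=g(x-t)$ with half-wave symmetric $g$.

The slow decay in (3) is called the \emph{Kolmogorov barrier}. It is expected for transport-dominated problems in general, and it is the usual motivation for nonlinear model reduction \cite{HPU}. For nonlinear equations the evidence has been largely numerical. For instance, Ehrlacher--Lombardi--Mula--Vialard \cite[Section 3.2]{ELMV} observe slow decay for a family of solutions of Burgers' equation and leave it unproved.

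\subsection{Our aim}
The exact results above concern jumps on explicit curves, and most of them use translation invariance. We know of no asymptotic formula for a general jump set, even for the indicator function of a smooth planar domain. Nor do we know of a criterion for the barrier that covers general solutions of a conservation law. The purpose of this paper is to give both in the class BV.

\subsection{Statement of main results}
Let $u\in BV\cap L^\infty(I\times\R^d)$, where BV includes integrability. Let $J$ be the jump set of $u$, and let $\nu=(\nu_t,\nu_x)$ be its unit normal, oriented so that $\nu_t\ge0$. Let $[u]$ be the jump of $u$ in the direction $\nu$. The jump travels with normal speed $\nu_t/|\nu_x|$.

\begin{definition}
We call $u$ \emph{admissible} if there is a null set $Z\subset I$ such that $\nu_x\neq0$ at $\HH^d$-almost every point of $J\setminus(Z\times\R^d)$. The \emph{jump profile} of $u$ is
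\[
w=[u]\,(\nu_t/|\nu_x|)^{1/2}\ \text{ on }J\cap\{\nu_x\ne0\},\qquad w=0\ \text{ elsewhere}.
\]
\end{definition}

For $d=1$, every $u\in BV\cap L^\infty$ is admissible (see Section \ref{s:BV}). We regard $w_t=w(t,\cdot)$ as a vector of the non-separable Hilbert space $\hh=L^2(\R^d,\HH^{d-1})$, which is $\ell^2(\R)$ when $d=1$. The coarea formula gives
\begin{equation}\label{e:energy}
\int_I\|w_t\|_\hh^2\,dt=\int_{J\cap\{\nu_x\ne0\}}[u]^2\nu_t\,d\HH^d<\infty .
\end{equation}

\begin{definition}
A \emph{Bessel field} is a Borel function $v:I\times\R^d\to\R$ such that $\|\sum_t\alpha_tv_t\|_\hh^2\le\sum_t\alpha_t^2$ for every finitely supported real family $(\alpha_t)_{t\in I}$. For $p=1,2$ we set
\[
\NN_p(w)=\sup\Big\{\Big(\int_I|\ip{w_t}{v_t}_\hh|^p\,dt\Big)^{1/p}:\ v\text{ is a Bessel field}\Big\}.
\]
\end{definition}

Thus $\NN_1(w)$ is a continuous version of the trace norm of the matrix with columns $w_t$. Our first theorem is a Weyl law.

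\begin{theorem}\label{t:weyl}
Let $d\ge1$ and let $u\in BV\cap L^\infty(I\times\R^d)$ be admissible. Then
\[
\lim_{n\to\infty}n\,s_n(u)=\lim_{n\to\infty}\sqrt n\,\delta_n(u)=\frac{\NN_1(w)}{\pi}.
\]
\end{theorem}

The second theorem treats the worst-case error.

\begin{theorem}\label{t:width}
Suppose in addition that $\|u(t)-u(s)\|_{L^2}^2\le L|t-s|$ for all $s,t\in I$. Then
\[
\lim_{n\to\infty}\sqrt n\,d_n(u)=\frac{\NN_2(w)}{\pi}.
\]
\end{theorem}

We say that $u$ has a \emph{moving jump} if $\HH^d(J\cap\{\nu_t\ne0,\ \nu_x\ne0\})>0$. We say that the jumps \emph{do not recur} if $w_s\perp w_t$ for all distinct $s,t$ outside a null set. This holds if the moving fronts at two different times meet only in $\HH^{d-1}$-null sets.

\begin{proposition}\label{p:const}
Let $p=1,2$. Then $\NN_p(w)>0$ if and only if $u$ has a moving jump. Moreover $\NN_p(w)^p\le\int_I\|w_t\|_\hh^p\,dt$, with equality if the jumps do not recur.
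\end{proposition}

\begin{corollary}\label{c:law}
Let $f\in C^1(\R;\R^d)$, and let $u$ be the entropy solution of $\partial_tu+\operatorname{div}f(u)=0$ with initial datum in $BV\cap L^\infty(\R^d)$. Then $\sqrt n\,d_n(u)$ and $\sqrt n\,\delta_n(u)$ converge. Both limits are positive if $u$ has a moving jump, and both vanish otherwise. If the jumps do not recur, then
\[
\lim_{n\to\infty}\sqrt n\,d_n(u)=\frac1\pi\Big(\int_J[u]^2\nu_t\,d\HH^d\Big)^{1/2}.
\]
\end{corollary}

\begin{remark}
(i) Consider Burgers' equation with datum $1_{[0,1]}$ on a time interval $(0,\tau)$, $\tau\ge2$. Rescaling time does not change $d_n$. The shock is at $x=1+t/2$ with strength $1$ for $t\le2$, and at $x=\sqrt{2t}$ with strength $\sqrt{2/t}$ afterwards. Hence
\[
d_n\sim\pi^{-1}\big(3-2\sqrt{2/\tau}\big)^{1/2}n^{-1/2}.
\]
For $\tau=5$ this trajectory lies in the solution set of \cite[Section 3.2]{ELMV}, whose widths are therefore at least $cn^{-1/2}$. For families with several parameters, our theorems give only lower bounds of this kind.

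(ii) Recurrence changes the constant. For the pulse $u=1_{\{t<x<t+1/k\}}$ with $k\in\mathbb N$, the times split into mutually orthogonal groups $\{t,t+\frac1k,\dots,t+\frac{k-1}k\}$. The Gram matrix of each group is tridiagonal with entries $-1,2,-1$. Hence $\NN_1(w)=\frac2k\sum_{j=1}^k\sin\frac{j\pi}{2k+2}$. For $k\geq 2$ this is smaller than $\int_I\|w_t\|_\hh\,dt=\sqrt2$.
\end{remark}

Our last theorem shows that admissibility cannot be omitted when $d\ge2$. For indicator functions, the smoothness needed for a Weyl law is the smoothness needed in Sard's theorem.

\begin{theorem}\label{t:sharp}
Let $d\ge2$, and consider bounded open sets $\Omega$ with $\overline\Omega\subset I\times\R^d$.
\begin{enumerate}
\item If $\partial\Omega$ is of class $C^{d-1,1}$, then $1_\Omega$ is admissible, so $ns_n(1_\Omega)$ converges.
\item There is an $\Omega$ with boundary of class $C^{d-1,\alpha}$ for all $\alpha<1$ such that $ns_n(1_\Omega)$ does not converge.
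\end{enumerate}
\end{theorem}

\subsection{Difficulties and our strategies}
We follow the scheme of Birman--Solomyak \cite{BS}: prove the formula for a class of model kernels, and extend it by an a priori estimate. Two difficulties arise.

$\bullet$ Firstly, different pieces of $J$ do not contribute independently. They interact whenever a front returns to a place that a front has occupied before. The pattern of returns is unstable, so the fronts cannot be smoothed. We encode the returns in a countable group of $C^1$ diffeomorphisms of the time axis. We then use the method of moments, as in Szeg\H o's theorem \cite{GS}, and show that only closed paths in the orbits of this group survive. The resulting structure is a measured equivalence relation in the sense of Feldman--Moore \cite{FM}, and $\NN_1$ plays the role of the norm in Haagerup's $L^1$ space \cite{Ha}. No result from these two theories is needed.

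$\bullet$ Secondly, singular values control only errors averaged in $t$. We therefore prove a local Weyl law, with strong convergence in $L^1(dt)$. A separation argument then gives an operator $0\le Q\le1$ whose error is nearly optimal at most times. Finally, the rank reduction of Barvinok and Pataki turns $Q$ into a projection at the cost of $O(\sqrt n)$ dimensions.

\subsection{Organization of the paper}
Section \ref{s:prel} collects facts on BV functions and introduces Weyl densities. Section \ref{s:low} contains the a priori estimate, and Section \ref{s:step} treats the model kernels. Theorem \ref{t:weyl} and Proposition \ref{p:const} are proved in Section \ref{s:weyl}. Theorem \ref{t:width} and Corollary \ref{c:law} are proved in Section \ref{s:width}. The Appendix proves Theorem \ref{t:sharp}.

\section{Notation and Preliminaries}\label{s:prel}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. We write $y\otimes y$ for $\ip{\cdot}{y}y$. Spaces are complexified when Fourier series are used.

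If $A$ is of trace class on $L^2(I)$, its diagonal $\diag A\in L^1(I)$ is defined by $\Tr(\beta A)=\int_I\beta\diag A$ for all $\beta\in L^\infty(I)$. Clearly $\|\diag A\|_{L^1}\le\|A\|_1$.

\subsection{Preliminaries on functions of bounded variation}\label{s:BV}
We use the following standard facts. For the first two, see \cite[Theorems 3.78, 3.103 and 3.108]{AFP}.

(B1) Up to an $\HH^d$-null set, $J$ is covered by countably many $C^1$ hypersurfaces, to which $\nu$ is normal almost everywhere. Also $\int_J|[u]|\,d\HH^d<\infty$.

(B2) We have $\int\Var u(\cdot,x)\,dx<\infty$. For almost every $x$, the function $u(\cdot,x)$ jumps exactly at the times $t$ with $(t,x)\in J$ and $\nu_t>0$, and the jump there is $[u](t,x)$.

(B3) If $\varphi\in C^1(\R^d)$ and $\nabla\varphi\neq0$ on a Borel set $E$, then
\[
\int_Ef\,dx=\int_\R\int_{E\cap\{\varphi=t\}}f\,|\nabla\varphi|^{-1}\,d\HH^{d-1}\,dt .
\]
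An $\HH^d$-null subset of $\R\times\R^d$ has a null projection on $\R^d$, and almost all of its time slices are $\HH^{d-1}$-null.

(B4) Two $C^1$ functions have the same gradient almost everywhere on the set where they agree.

By (B1), almost all of $J\cap\{\nu_x=0\}$ consists of points $(\varphi(x),x)$ with $\nabla\varphi(x)=0$, for countably many $C^1$ functions $\varphi$. When $d=1$, their critical values form a null set, so $u$ is admissible.

\subsection{Weyl densities}
For a Hilbert--Schmidt operator $S$ put
\[
\Phi(S)=\sum_k\min\{1,s_k(S)^2\}=\min\big\{\rank S_1+\|S_2\|_2^2:\ S=S_1+S_2\big\}.
\]
Then $\Phi(S+S')\le2\Phi(S)+2\Phi(S')$. We also put $\tn T=\limsup_{h\to0+}h\,\Phi(T/h)$.

Let $F_0(\lambda)=\lambda/(1+\lambda)$. Let $\FF$ be the space of functions $F_0\cdot(\phi\circ F_0)$ on $[0,\infty)$ with $\phi\in C[0,1]$. For $F\in\FF$ set
\[
\II(F)=\frac1{2\pi}\int_0^\infty F(\lambda)\lambda^{-3/2}\,d\lambda .
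\]

\begin{lemma}\label{l:stab}
For Hilbert--Schmidt operators $S,S'$ we have
\begin{equation}\label{e:stab}
\|F_0(SS^*)-F_0(S'S'^*)\|_1\lesssim\Phi(S-S')+\big(\Phi(S)\Phi(S-S')\big)^{1/2}.
\end{equation}
Suppose that $\limsup_{h\to0}h\Phi(S_h)<\infty$ and $\lim_j\limsup_{h\to0}h\Phi(S_h-S_{h,j})=0$. Then for every $F\in\FF$,
\[
\lim_j\limsup_{h\to0}h\,\|F(S_hS_h^*)-F(S_{h,j}S_{h,j}^*)\|_1=0 .
\]
\end{lemma}

\begin{proof}
Take an optimal decomposition $S'-S=E_1+E_2$ and put $S''=S+E_2$. Let $R=(1+SS^*)^{-1}$, and define $R',R''$ in the same way. The operator $R'-R''$ has norm at most $1$ and rank at most $2\rank E_1$. Moreover
\[
R-R''=R''(S''E_2^*+E_2S^*)R,\qquad\|R''S''\|_2^2\le\Phi(S''),\qquad\|S^*R\|_2^2\le\Phi(S).
\]
Since $\Phi(S'')\le2\Phi(S)+2\|E_2\|_2^2$, this proves \eqref{e:stab}.

The second assertion follows for $F_0$, and then for its powers by telescoping. Since $\Tr F_0(SS^*)\le\Phi(S)$, the Weierstrass theorem extends it to $\FF$.
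\end{proof}

\begin{definition}
A Hilbert--Schmidt operator $T$ with values in $L^2(I)$ has the \emph{Weyl density} $\kappa\in L^1(I)$ if, for every $F\in\FF$,
\[
h\diag F(h^{-2}TT^*)\longrightarrow\II(F)\,\kappa\quad\text{in }L^1(I)\text{ as }h\to0 .
\]
\end{definition}

\begin{lemma}\label{l:dens}
{\rm(1)} If $T$ has the Weyl density $\kappa$, then $ns_n(T)\to\pi^{-1}\int_I\kappa$.

{\rm(2)} Suppose that $\tn T<\infty$, that $\tn{T-T_j}\to0$, and that $T_j$ has the Weyl density $\kappa_j$. Then $\kappa_j$ converges in $L^1$, and its limit is the Weyl density of $T$.
\end{lemma}

\begin{proof}
Squeezing $1_{(1,\infty)}$ between functions in $\FF$ gives $h\,\#\{k:s_k(T)>h\}\to\pi^{-1}\int\kappa$. This is (1). For (2), Lemma \ref{l:stab} with $F=F_0$ shows that $(\kappa_j)$ is a Cauchy sequence. The same lemma with general $F$ then gives the conclusion.
\end{proof}

\section{A low rank approximation Lemma}\label{s:low}

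The following lemma shows that only jumps matter, and that jumps occurring on a null set of times can be ignored.

\begin{lemma}\label{l:low}
Let $u\in L^2\cap L^\infty(I\times\R^d)$ satisfy $\int\Var u(\cdot,x)\,dx<\infty$. Define a finite measure on $I$ by
\[
\mu_u(A)=\int_{\R^d}\sum_{t\in A}|u(t+,x)-u(t-,x)|^2\,dx .
\]
Then $\tn{T_u}\le2\mu_u(I\setminus Z)^{1/2}$ for every Borel null set $Z\subset I$.
\end{lemma}

\begin{proof}
Divide an open interval $\Delta\subset I$ into $N$ equal open intervals $\Delta_i$, and let $\mathbb E_N$ denote averaging in $t$ over these. For $k=u(\cdot,x)$ we have
\[
N\|k-\mathbb E_Nk\|_{L^2(\Delta)}^2\le|\Delta|\sum_i(\operatorname{osc}_{\Delta_i}k)^2 .
\]
The sum is at most $2\|u\|_\infty\Var k$. It is also at most the $|k'|\otimes|k'|$-measure of $\{(s,t)\in\Delta^2:|s-t|\le|\Delta|/N\}$, which tends to the sum of the squared jumps of $k$ in $\Delta$. By dominated convergence,
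\[
\limsup_{N\to\infty}N\|u-\mathbb E_Nu\|_{L^2(\Delta\times\R^d)}^2\le|\Delta|\,\mu_u(\Delta).
\]
The kernel $\mathbb E_Nu$ has rank at most $N$.

Now partition $I$, up to endpoints, into finitely many intervals $\Delta$. Use $N=\lceil a_\Delta/h\rceil$ on $\Delta$, where $a_\Delta>0$. Ranks and squared errors add, so
\[
\tn{T_u}\le\inf_{(a_\Delta)}\sum_\Delta\Big(a_\Delta+\frac{|\Delta|\mu_u(\Delta)}{a_\Delta}\Big)=2\sum_\Delta\big(|\Delta|\mu_u(\Delta)\big)^{1/2}.
\]
Given $\eps>0$, choose a finite union $O$ of intervals with $|O|<\eps$ and $\mu_u(Z\setminus O)<\eps$, and take the partition defined by $O$. By the Cauchy--Schwarz inequality, the last sum is at most $(\eps\mu_u(I))^{1/2}+(\mu_u(I\setminus Z)+\eps)^{1/2}$. Letting $\eps\to0$ proves the lemma.
\end{proof}

\section{The local Weyl law for step kernels}\label{s:step}

A \emph{step kernel} is a finite sum
\[
u(t,x)=\sum_ja_j(x)1_{\{t>\varphi_j(x)\}} .
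\]
Here $\varphi_j\in C^1(\R^d)$, and $a_j$ is a bounded real Borel function that vanishes outside a compact set $E_j$. On $E_j$ we require $0<\varphi_j<1$ and $\nabla\varphi_j\neq0$. A step kernel need not belong to BV. We define its profile by
\[
w_t=\sum_ja_j|\nabla\varphi_j|^{-1/2}1_{\{\varphi_j=t\}},\qquad t\in\R .
\]
This is a bounded family in $\hh$, and it vanishes for $t\notin I$. In this section $u$ is a fixed step kernel, and constants may depend on it.

\subsection{The group of returns}
We have $T_u^*=BV$, where
\[
Vf(t)=\int_t^1f,\qquad Bf=\sum_ja_j\,f\circ\varphi_j .
\]
The operator $B:L^2(I)\to L^2(\R^d)$ is bounded by (B3). Put $W=B^*B$, so that
\begin{equation}\label{e:form}
\ip{Wf_1}{f_2}=\sum_{j,l}\int a_ja_l\,f_1(\varphi_j)\overline{f_2(\varphi_l)}\,dx .
\end{equation}
Let $\mathcal D$ be the group of $C^1$ diffeomorphisms of $\R$ that are affine near $+\infty$ and near $-\infty$.

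Cover $E_j\cap E_l$ by finitely many rotated closed cubes, each having an edge direction in which the derivatives of $\varphi_j$ and $\varphi_l$ do not vanish on the cube. Split $a_ja_l$ among the cubes by a Borel partition. On each segment of the cube in that direction, use $t=\varphi_l$ as the variable. Then $\varphi_j=\gamma(t)$ on the segment, and $\gamma$ extends affinely to an element of $\mathcal D$. Fubini's theorem turns \eqref{e:form} into
\begin{equation}\label{e:W}
Wf(t)=\int b_\omega(t)f(\gamma_\omega t)\,d\omega .
\end{equation}
Here $d\omega$ is a finite measure on the set of segments, $\gamma_\omega\in\mathcal D$, and the $b_\omega$ are uniformly bounded. Moreover, $b_\omega(t)=0$ unless $t$ and $\gamma_\omega t$ lie in a fixed compact subset of $I$.

Define the measures
\[
\Gamma_t=\int b_\omega(t)\,\delta_{\gamma_\omega t}\,d\omega,\qquad\Lambda_t=\int|b_\omega(t)|\,\delta_{\gamma_\omega t}\,d\omega .
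\]
By (B3) and the uniqueness of disintegration, for almost every $t$ and all $s$,
\begin{equation}\label{e:atom}
\Gamma_t(\{s\})=\sum_{j,l}\int_{\{\varphi_l=t,\ \varphi_j=s\}}a_ja_l\,|\nabla\varphi_l|^{-1}\,d\HH^{d-1}.
\end{equation}
The same formula holds for $\Lambda_t$, with $|a_ja_l|$ in place of $a_ja_l$.

Choose a countable subgroup $G\subset\mathcal D$ that maximizes $\int\Lambda_t(Gt)\,dt$. It exists because countably many countable subgroups generate a countable subgroup. By maximality, for every $\eta\in\mathcal D$,
\begin{equation}\label{e:max}
\text{for almost every }t,\quad\Lambda_t(\{\eta t\})=0\ \text{ or }\ \eta t\in Gt .
\end{equation}

\begin{lemma}\label{l:orbit}
There is a $G$-invariant Borel set $X\subset\R$ of full measure such that the following hold for $t\in X$.
\begin{enumerate}
\item For $s=gt$ with $g\in G$, the number $c(s,t)=|g'(t)|$ does not depend on the choice of $g$. Also $c(r,t)=c(r,s)c(s,t)$ for $r,s\in Gt$.
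\item $\Gamma_t(\{s\})=c(s,t)^{1/2}\ip{w_s}{w_t}$ for $s\in Gt$.
\item $\sum_s|\ip{w_s}{w_t}|\le C$. If $\ip{w_s}{w_t}\ne0$, then $s\in Gt$ and $c(s,t)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is countable and preserves null sets, it suffices to prove each assertion for almost every $t$. Assertion (1) follows from (B4) and the chain rule.

By (B4), $\nabla\varphi_j=g'(\varphi_l)\nabla\varphi_l$ almost everywhere on $\{\varphi_j=g\circ\varphi_l\}$. By (B3), for almost every $t$ and all $s\in Gt$, we therefore have $|\nabla\varphi_j|=c(s,t)|\nabla\varphi_l|$ at $\HH^{d-1}$-almost every point of $E_j\cap E_l\cap\{\varphi_l=t,\varphi_j=s\}$. With \eqref{e:atom}, this gives (2) and the bound on $c(s,t)$ in (3).

Next, $|\ip{w_s}{w_t}|\lesssim\Lambda_t(\{s\})$ and $\Lambda_t(\R)\lesssim1$, which gives the bound on the sum. Finally, apply \eqref{e:max} with $\eta=\gamma_\omega$ and use Fubini's theorem. For almost every $t$, we find that $\Lambda_t$-almost every point is either in $Gt$ or not an atom. So all atoms of $\Lambda_t$ lie in $Gt$, and (3) follows.
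\end{proof}

Split $\{(s,t):t\in X,\ s\in Gt\}$ into disjoint Borel pieces of graphs of elements of $G$, and change variables on each piece. This gives, for Borel $\Theta\ge0$,
\begin{equation}\label{e:mtp}
\int_X\sum_{s\in Gt}c(s,t)\Theta(s,t)\,dt=\int_X\sum_{t\in Gs}\Theta(s,t)\,ds .
\end{equation}

\subsection{An operator on each orbit}
For $t\in X$, let $\hh_t$ be the closed span of $\{w_s:s\in Gt\}$. By Lemma \ref{l:orbit}, different orbits give orthogonal spaces. Let $(e_s)$ be the standard basis of $\ell^2(Gt)$, and consider the operator $e_s\mapsto c(s,t)w_s$ on finitely supported sequences. Its adjoint has the domain
\[
\Big\{y\in\hh_t:\ \sum_{s\in Gt}c(s,t)^2|\ip y{w_s}|^2<\infty\Big\}.
\]
By Lemma \ref{l:orbit}, this domain contains $w_r$ for all $r\in Gt$, so it is dense. Hence the operator has a closure $A_t$.

For $s\in Gt$ we have $A_t=c(s,t)A_s$. So the partial isometry in the polar decomposition $A_t=U|A_t|$ depends only on the orbit. Put
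\[
M_t=A_tA_t^*,\qquad y_t=|A_t|^{1/2}e_t,\qquad\kappa(t)=\|y_t\|^2 .
\]
The operator $M_t$ is injective on $\hh_t$. Since $w_t=A_te_t$,
\begin{equation}\label{e:polar}
M_t^{-1/2}w_t=Ue_t,\qquad M_t^{-1/4}w_t=Uy_t,\qquad\kappa(t)=\ip{w_t}{Ue_t}=\|M_t^{-1/4}w_t\|^2 .
\end{equation}

For integers $R\ge2$, choose even functions $\chi_R\in C_c^\infty(\R\setminus\{0\})$, increasing in $R$, with $0\le\chi_R\le1$ and $\chi_R(\xi)=1$ for $R^{-1}\le|\xi|\le R$. Put $p_R(\xi)=\chi_R(\xi)/\xi$ and $q_R=p_R^2$, and define
\[
H^R_{t,\xi}=\sum_{s\in Gt}q_R\big(\xi/c(s,t)\big)\,w_s\otimes w_s,\qquad\xi\ne0 .
\]
By Lemma \ref{l:orbit}(3) and Schur's test, $\|H^R_{t,\xi}\|\lesssim\|q_R\|_\infty$.

As $R\to\infty$, the quadratic forms of these operators increase to the closed, densely defined form $\xi^{-2}\|A_t^*y\|^2$. Such monotone convergence of forms implies strong resolvent convergence \cite{Si}. Therefore
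\begin{equation}\label{e:src}
f(H^R_{t,\xi})\to f(\xi^{-2}M_t)\quad\text{strongly on }\hh_t,\text{ for every }f\in C_0[0,\infty).
\end{equation}

This also settles measurability. The fields $M_t^{-a}w_t$, $a=\frac14,\frac12$, are iterated limits in $\hh$ of the fields $P(H^R_{t,1})w_t$ with $P$ a polynomial. The latter are Borel functions of $(t,x)$, and their inner products are Borel in $t$. At each passage to the limit, choose a rapidly convergent subsequence in a Borel way in $t$, and take the pointwise limit in $x$. Hence $Ue_t$ and $Uy_t$ are represented by Borel functions of $(t,x)$.

\begin{lemma}\label{l:dual}
We have $\int_I\kappa=\NN_1(w)$.
\end{lemma}

\begin{proof}
Put $v_t=Ue_t$ on $X$ and $v_t=0$ elsewhere. This is a Bessel field, because $U$ is a contraction and different orbits are orthogonal. By \eqref{e:polar}, $\int\kappa\le\NN_1(w)$.

Conversely, let $v$ be any Bessel field, extended by zero for $t\notin I$. On each orbit, $e_s\mapsto U^*v_s$ defines a contraction $K$ of $\ell^2(Gt)$, and $\ip{w_t}{v_t}=\ip{|A_t|e_t}{Ke_t}$.

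Finitely supported sequences form a core for $|A_t|$, and hence for $|A_t|^{1/2}$. So if $\sum_s|\ip{|A_t|^{1/2}e_s}{z}|^2$ is finite, then $z$ is in the domain of $|A_t|^{1/2}$, and the sum equals $\||A_t|^{1/2}z\|^2$. Since $|A_t|^{1/2}e_s=c(s,t)^{1/2}y_s$, we obtain
\[
|\ip{w_t}{v_t}|^2\le\kappa(t)\sum_{s\in Gt}c(s,t)\,|\ip{y_s}{Ke_t}|^2 .
\]
The function $\ip{y_s}{Ke_t}=\ip{Uy_s}{v_t}$ is Borel, being an integral of a Borel function over countably many regular level sets. By \eqref{e:mtp},
\[
\int_X\sum_{s\in Gt}c(s,t)|\ip{y_s}{Ke_t}|^2\,dt=\int_X\|K^*y_s\|^2\,ds\le\int\kappa .
\]
The Cauchy--Schwarz inequality now gives $\int|\ip{w_t}{v_t}|\,dt\le\int\kappa$.
\end{proof}

\subsection{Computation of the moments}
Identify $I$ with $\R/\mathbb Z$, and let $D=-i\,d/dt$ on this circle. Fix $R$ and put $Y_h=p_R(hD)Wp_R(hD)$.

\begin{lemma}\label{l:mom}
Let $F(\lambda)=\lambda f(\lambda)$ with $f$ continuous on $[0,\infty)$. As $h\to0$,
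\begin{equation}\label{e:mom}
h\diag F(Y_h)\longrightarrow\frac1{2\pi}\int_\R q_R(\xi)\,\ip{f(H^R_{t,\xi})w_t}{w_t}\,d\xi\quad\text{in }L^1(I,dt).
\end{equation}
\end{lemma}

\begin{proof}
The quantities $\|Y_h\|$, $h\Tr Y_h$ and $\|H^R_{t,\xi}\|$ are bounded. So it suffices to treat $F(\lambda)=\lambda^k$ with $k\ge1$.

\textbf{Step 1: a single path.} Insert \eqref{e:W} for each of the $k$ factors $W$ in $Y_h^k$. Fix $\omega_1,\dots,\omega_k$, and write $b_i,\gamma_i$ for $b_{\omega_i},\gamma_{\omega_i}$. Let $f_0=f_k=p_R$ and $f_i=q_R$ for $0<i<k$.

The kernel of $f_i(hD)$ is $\sum_{m\in\mathbb Z}h^{-1}\check f_i((t-s+m)/h)$, where $\check f_i(z)=\frac1{2\pi}\int f_i(\xi)e^{iz\xi}d\xi$. By the support property of the $b_i$, the terms with $m\ne0$ contribute $O(h^N)$ for every $N$. Substitute
\[
r_1=t-hz_0,\qquad r_{i+1}=\gamma_i(r_i)-hz_i
\]
for the $k$ variables of integration. Up to the error just mentioned, the contribution of $(\omega_1,\dots,\omega_k)$ to $h\diag Y_h^k(t)$ is
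\begin{equation}\label{e:path}
\int_{\R^k}\prod_{i=0}^{k-1}\check f_i(z_i)\prod_{i=1}^kb_i(r_i)\ \check f_k\Big(\frac{\gamma_k(r_k)-t}h\Big)\,dz .
\end{equation}
This is bounded uniformly in $h$, $t$ and the $\omega_i$.

Put $t_0=t$, $t_i=\gamma_i(t_{i-1})$ and $c_i=dt_i/dt$. For fixed $t$ and $z$,
\[
\gamma_k(r_k)=t_k-hc_k\sum_{i=0}^{k-1}z_i/c_i+o(h).
\]
If $t_k\ne t$, the last factor in \eqref{e:path} tends to $0$. On $\{t_k=t\}$ we have $c_k=1$ almost everywhere by (B4), and the last factor tends to $\check f_k(-\sum_iz_i/c_i)$.

For fixed $z$ we also have $b_i(r_i)\to b_i(t_{i-1})$ in $L^1(dt)$. This is clear for continuous $b_i$. It follows in general by approximation, because the maps $t\mapsto r_i$ are bi-Lipschitz uniformly in $h$. By dominated convergence and Fourier inversion, \eqref{e:path} converges in $L^1(I)$ to
\begin{equation}\label{e:loop}
1_{\{t_k=t\}}\prod_{i=1}^kb_i(t_{i-1})\cdot\frac1{2\pi}\int q_R(\xi)\prod_{i=1}^{k-1}q_R(\xi/c_i)\,d\xi .
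\end{equation}
By the uniform bound, the convergence persists after integration in $\omega_1,\dots,\omega_k$.

\textbf{Step 2: closed paths stay in one orbit.} Fix $i$, and fix all $\omega_j$ with $j\ne i$. If $t_k=t$, then $t_i=\eta(t_{i-1})$, where
\[
\eta=(\gamma_{i-1}\cdots\gamma_1\gamma_k\cdots\gamma_{i+1})^{-1}\in\mathcal D .
\]
Neither $\eta$ nor the diffeomorphism $t\mapsto t_{i-1}$ depends on $\omega_i$. By \eqref{e:max}, the pairs $(t,\omega_i)$ with $t_k=t$, $b_i(t_{i-1})\ne0$ and $t_i\notin Gt_{i-1}$ form a null set.

In \eqref{e:loop} we may therefore assume that all $t_i$ lie in $Gt$. By (B4) we may also assume that $|c_i|=c(t_i,t)$. Since $q_R$ is even, the integral of \eqref{e:loop} in $\omega_1,\dots,\omega_k$ equals, for almost every $t$,
\[
\frac1{2\pi}\int q_R(\xi)\sum_{t_1,\dots,t_{k-1}\in Gt}\ \prod_{i=1}^k\Gamma_{t_{i-1}}(\{t_i\})\prod_{i=1}^{k-1}q_R\big(\xi/c(t_i,t)\big)\,d\xi,\qquad t_0=t_k=t .
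\]
Now apply Lemma \ref{l:orbit}(2). The factors $c(t_i,t_{i-1})^{1/2}$ multiply to $1$, so the sum is $\ip{(H^R_{t,\xi})^{k-1}w_t}{w_t}$. This proves the lemma.
\end{proof}

We can now state the main result of this section.

\begin{proposition}\label{p:step}
For a step kernel $u$, the operator $T_u$ has the Weyl density $\kappa$, and $\int_I\kappa=\NN_1(w)$.
\end{proposition}

\begin{proof}
Let $D^{-1}$ vanish on constants. Then $V-iD^{-1}$ has rank at most $2$, and so does $T_u/h+i(hD)^{-1}B^*$. Put $S_{h,R}=-ip_R(hD)B^*$, so that $S_{h,R}S_{h,R}^*=Y_h$.

In $T_u/h-S_{h,R}$, the frequencies $|h\xi|<1/R$ contribute an operator of rank $O(1+1/(hR))$. The frequencies $|h\xi|>R$ contribute a squared Hilbert--Schmidt norm $O(1/(hR))$. Hence
\[
\limsup_{h\to0}h\,\Phi(T_u/h-S_{h,R})\lesssim1/R .
\]
Also $\tn{T_u}<\infty$ by Lemma \ref{l:low}. By Lemmas \ref{l:stab} and \ref{l:dual}, it remains to show that, for $F\in\FF$, the right side of \eqref{e:mom} tends to $\II(F)\kappa$ in $L^1$ as $R\to\infty$.

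Here $|f(\lambda)|\lesssim(1+\lambda)^{-1}$. Since $H^R_{t,\xi}\ge q_R(\xi)\,w_t\otimes w_t$, the integrand in \eqref{e:mom} is bounded by $C\min\{1,\xi^{-2}\|w_t\|^2\}$. By \eqref{e:src} and dominated convergence, the limit is
\[
\frac1{2\pi}\int_\R\xi^{-2}\ip{f(\xi^{-2}M_t)w_t}{w_t}\,d\xi .
\]
For $\zeta>0$, a change of variables gives $\frac1{2\pi}\int_\R\xi^{-2}f(\zeta/\xi^2)\,d\xi=\zeta^{-1/2}\II(F)$. By the spectral theorem and \eqref{e:polar}, the limit equals $\II(F)\kappa(t)$.
\end{proof}

\section{Proof of Theorem \ref{t:weyl} and Proposition \ref{p:const}}\label{s:weyl}

A Bessel field satisfies $\|v_t\|\le1$. So $\NN_p$ is a seminorm with
\begin{equation}\label{e:Nbound}
\NN_p(w)^p\le\int_I\|w_t\|^p\,dt .
\end{equation}

\begin{proposition}\label{p:local}
If $u\in BV\cap L^\infty$ is admissible, then $T_u$ has a Weyl density $\kappa$, and $\int_I\kappa=\NN_1(w)$.
\end{proposition}

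\begin{proof}
By (B1), up to an $\HH^d$-null set, $J\cap\{\nu_t>0,\nu_x\ne0\}$ is a countable disjoint union of compact graphs
\[
J_j=\{(\varphi_j(x),x):x\in E_j\},\qquad\varphi_j\in C^1(\R^d),
\]
on which $|\nabla\varphi_j|=|\nu_x|/\nu_t\neq0$. Put $a_j(x)=[u](\varphi_j(x),x)1_{E_j}(x)$. The sum $\sum_j\|a_j\|_{L^2}^2$ is the finite quantity in \eqref{e:energy}. Let $\eps_m=\sum_{j>m}\|a_j\|_{L^2}^2$.

Let $u^m$ be the step kernel formed from the first $m$ pieces. Its profile $w^m$ is the restriction of $w$ to $J_1\cup\dots\cup J_m$. By (B3), $\int\|w_t-w^m_t\|^2dt=\eps_m$. Hence $\NN_1(w^m)\to\NN_1(w)$ by \eqref{e:Nbound}.

Let $Z$ be the null set in the definition of admissibility, enlarged to a Borel null set. By (B2), $\mu_{u-u^m}(I\setminus Z)\le\eps_m$. Lemma \ref{l:low} gives $\tn{T_u}<\infty$ and $\tn{T_u-T_{u^m}}\to0$. The result follows from Proposition \ref{p:step} and Lemma \ref{l:dens}(2).
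\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
Combine Proposition \ref{p:local}, Lemma \ref{l:dens}(1) and the identity $\delta_n^2=\sum_{k>n}s_k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:const}]
The inequality is \eqref{e:Nbound}. Suppose that the jumps do not recur. Take $v_t=w_t/\|w_t\|$, with $v_t=0$ where $w_t=0$ and on a suitable null set. This is a Bessel field, and it gives equality.

If there is no moving jump, then $\NN_p(w)=0$ by \eqref{e:energy}. Otherwise $\HH^d(J_j)>0$ for some $j$. The slices $\tilde w_t$ of $\tilde w=w1_{J_j}$ have disjoint supports, so their normalizations form a Bessel field $v$. Then $\ip{w_t}{v_t}=\|\tilde w_t\|$. This is positive on a set of positive measure, because $\int\|\tilde w_t\|^2dt=\|a_j\|_{L^2}^2>0$.
\end{proof}

\section{Proof of Theorem \ref{t:width}}\label{s:width}

Throughout this section $u$ satisfies the hypotheses of Theorem \ref{t:width}.

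\begin{lemma}\label{l:weight}
For every real $\beta\in L^\infty(I)$, the operator $\beta T_u$ has a Weyl density $\kappa_\beta$, and $\int\kappa_\beta=\NN_1(\beta w)$. Moreover,
\begin{equation}\label{e:N2}
\NN_2(w)=\sup\{\NN_1(\beta w):\ \beta\in L^\infty(I),\ \|\beta\|_{L^2}=1\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\beta\in C^1[0,1]$, then $\beta u$ is admissible with profile $\beta w$, and Proposition \ref{p:local} applies.

For general $\beta$, freeze $u(t)$ on each of $N$ equal intervals. This approximates $\beta T_u$ by an operator of rank at most $N$, with squared Hilbert--Schmidt error at most $L\|\beta\|_{L^2}^2/N$. Thus $\tn{\beta T_u}\le2\sqrt L\|\beta\|_{L^2}$. Also $\NN_1(\beta w)\lesssim\|\beta\|_{L^2}$ by \eqref{e:energy} and \eqref{e:Nbound}. Now approximate $\beta$ in $L^2$ by $C^1$ functions and apply Lemma \ref{l:dens}(2).

Formula \eqref{e:N2} follows by interchanging the suprema over $\beta$ and $v$.
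\end{proof}

\subsection{Upper bound}
We need the following form of the rank bound of Barvinok \cite{Ba} and Pataki \cite{Pa}. It was used for principal component analysis with several objectives in \cite{TSSMV}.

\begin{lemma}\label{l:rank}
Let $z_1,\dots,z_N$ be vectors in a real Hilbert space, and let $0\le Q\le1$ be of trace class. There is an orthogonal projection $P$ with $\rank P\le\Tr Q+\sqrt{2N+2}$ and $\|(1-P)z_i\|^2\le\ip{(1-Q)z_i}{z_i}$ for all $i$.
\end{lemma}

\begin{proof}
After compressing $Q$ to the span of the $z_i$, we may work in finite dimensions. Let $Q'$ be an extreme point of the compact convex set
\[
\{0\le Q'\le1:\ \Tr Q'=\Tr Q,\ \ip{Q'z_i}{z_i}=\ip{Qz_i}{z_i}\text{ for all }i\}.
\]
Let $k$ be the dimension of its spectral subspace for $(0,1)$. If $k(k+1)/2>N+1$, some non-zero symmetric operator on this subspace is annihilated by all $N+1$ linear constraints. Adding small multiples of it with either sign contradicts extremality. So $k\le\sqrt{2N+2}$, and we take for $P$ the range projection of $Q'$.
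\end{proof}

Consider families of real operators $0\le Q_h\le1$ on $L^2(\R^d)$ such that, as $h\to0$,
\begin{equation}\label{e:Q}
h\Tr Q_h\to r,\qquad\rho_h(t):=h^{-1}\ip{(1-Q_h)u(t)}{u(t)}\to\rho(t)\ \text{ in }L^1(I).
\end{equation}
The resulting functions $r+\rho$ form a convex set $\mathcal E$ of non-negative elements of $L^1(I)$. Put $m_0=2\NN_2(w)/\pi$.

\begin{lemma}\label{l:sep}
We have $\inf\{\|(e-m_0)_+\|_{L^1}:\ e\in\mathcal E\}=0$.
\end{lemma}

\begin{proof}
Let $\beta>0$ be bounded above and away from zero, with $\|\beta\|_{L^2}=1$, and put $S=\beta T_u/h$. Let $\psi$ be continuous with $0\le\psi\le1$, equal to $0$ near $0$ and to $1$ near $\infty$. Take $Q_h=\psi(S^*S)$ and $F(\lambda)=\lambda(1-\psi(\lambda))$.

Since $S(1-Q_h)S^*=F(SS^*)$, we have $\beta^2\rho_h=h\diag F(SS^*)$. By Lemma \ref{l:weight}, \eqref{e:Q} holds with
\[
r=\II(\psi)\NN_1(\beta w),\qquad\rho=\II(F)\beta^{-2}\kappa_\beta .
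\]
As $\psi$ approaches $1_{(1,\infty)}$, both $\II(\psi)$ and $\II(F)$ tend to $1/\pi$. By \eqref{e:N2},
\begin{equation}\label{e:test}
\inf_{e\in\mathcal E}\int_Ie\beta^2\le\frac2\pi\NN_1(\beta w)\le m_0 .
\end{equation}

If the lemma fails, the constant $m_0$ is not in the closure of $\mathcal E+L^1_+$. By the Hahn--Banach theorem there is $0\le g\in L^\infty$ with $\inf_{\mathcal E}\int eg>m_0\int g$. Elements of $\mathcal E$ are non-negative, so the strict inequality persists when a small positive constant is added to $g$. Taking $\beta^2=g/\int g$ then contradicts \eqref{e:test}.
\end{proof}

\begin{proposition}\label{p:upper}
We have $\limsup_n\sqrt n\,d_n(u)\le\NN_2(w)/\pi$.
\end{proposition}

\begin{proof}
Let $0<\eps<1$. By Lemma \ref{l:sep}, choose a family \eqref{e:Q} with $\|(r+\rho-m_0)_+\|_{L^1}<\eps^2$. Put $\theta=m_0-r+\eps$, and call $t$ \emph{good} if $\rho_h(t)\le\theta$. For small $h$, Chebyshev's inequality shows that the times that are not good have measure less than $\eps$. In particular $\theta\ge0$.

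Divide $I$ into $N=\lceil1/(h\sqrt\eps)\rceil$ equal intervals. Choose a time $t_i$ in each, good if possible. At most $\eps N$ of the $t_i$ are not good. Apply Lemma \ref{l:rank} to $Q_h$ and the vectors $u(t_i)$. Let $Y$ be spanned by the range of $P$ and by those $u(t_i)$ for which $t_i$ is not good. Then
\[
\dim Y\le\Tr Q_h+\sqrt{2N+2}+\eps N=\frac{r+\sqrt\eps+o(1)}h .
\]
Also, for every $t\in I$,
\[
\dist(u(t),Y)\le\sqrt{\theta h}+\sqrt{L/N}\le\sqrt h\,\big(\sqrt\theta+\sqrt L\,\eps^{1/4}\big).
\]
Take $h=(r+2\sqrt\eps)/n$. Then $\dim Y\le n$ for large $n$, so
\[
\limsup_n\sqrt n\,d_n(u)\le(r+2\sqrt\eps)^{1/2}\big(\sqrt\theta+\sqrt L\,\eps^{1/4}\big).
\]
Since $r,\theta\ge0$ and $r+\theta=m_0+\eps$, the right side is at most $m_0/2+o(1)$ as $\eps\to0$.
\end{proof}

\subsection{Lower bound}
Here we use Ismagilov's averaging argument \cite{Is}.

\begin{proof}[Proof of Theorem \ref{t:width}]
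Let $\beta\in L^\infty$ with $\|\beta\|_{L^2}=1$. By Lemmas \ref{l:weight} and \ref{l:dens}(1),
\[
d_n(u)^2\ge\inf_Y\int_I\beta(t)^2\dist(u(t),Y)^2\,dt=\sum_{k>n}s_k(\beta T_u)^2=\frac{\NN_1(\beta w)^2+o(1)}{\pi^2n}.
\]
By \eqref{e:N2}, $\liminf_n\sqrt n\,d_n(u)\ge\NN_2(w)/\pi$. Proposition \ref{p:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:law}]
By Kruzhkov's theory \cite{Kr}, the solution is bounded, belongs to $BV(I\times\R^d)$, and is Lipschitz in $t$ with values in $L^1$. Hence $\|u(t)-u(s)\|_{L^2}^2\lesssim|t-s|$. The Rankine--Hugoniot relation $[u]\nu_t+[f(u)]\cdot\nu_x=0$ holds $\HH^d$-almost everywhere on $J$, and it forces $\nu_x\ne0$. So $u$ is admissible. Now apply Theorems \ref{t:weyl} and \ref{t:width}, Proposition \ref{p:const} and \eqref{e:energy}.
\end{proof}

\section{Appendix}

In this Appendix we prove Theorem \ref{t:sharp}. Bates \cite{Bates} proved that the critical values of a real $C^{d-1,1}$ function on $\R^d$ form a null set. Near a point with $\nu_x=0$, the boundary $\partial\Omega$ is a graph $t=\varphi(x)$ with $\nabla\varphi=0$ at that point. This proves part (1).

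For part (2), put $\Psi_T(h)=h\Tr F_0(h^{-2}TT^*)$. If $ns_n(T)\to c$, then $\Psi_T(h)\to\pi c/2$ as $h\to0$. A fixed perturbation of finite rank changes $\Psi_T$ by $O(h)$. We use the time interval $(-1,4)$, which is harmless after rescaling.

Given integers $n_1<n_2<\cdots$, let $\sigma:[0,1]\to[0,1]$ change the binary digits in the positions $n_k$. It preserves Lebesgue measure. Let $T_0$ have the kernel $1_{\{\tau<t<2+\sigma(\tau)\}}$, where $t\in(-1,4)$ and $\tau\in(0,1)$.

\begin{lemma}\label{l:osc}
The $n_k$ can be chosen so that $\Psi_{T_0}(h)$ has no limit as $h\to0$.
\end{lemma}

\begin{proof}
Let $Uf=f\circ\sigma$ and $A=VV^*$. Up to a perturbation of rank one, $T_0^*$ acts as $(f_1,f_2)\mapsto Vf_1-UVf_2$, where $f_1$ and $f_2$ are the restrictions to $(0,1)$ and $(2,3)$. So it suffices to consider
\[
\Psi(h)=h\Tr F_0\big(h^{-2}(A+UAU^*)\big).
\]
We compare it with $\Psi_0(h)=h\Tr F_0(2h^{-2}A)$, which tends to $1/\sqrt2$ because $s_n(V)\sim1/(\pi n)$.

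Let $\sigma_k$, $U_k$ and $\Psi_k$ correspond to changing only the digits $n_1,\dots,n_k$. The function $(U_kV-VU_k)f$ is constant on dyadic intervals of length $2^{-n_k}$. So $U_kV-VU_k$ has finite rank, and $\Psi_k(h)\to1/\sqrt2$. Also $\|(U-U_k)V\|_2^2=\int|\sigma-\sigma_k|\le2^{1-n_{k+1}}$.

Start with $n_1=10$. Inductively choose $h_k<1/k$ with $|\Psi_k(h_k)-1/\sqrt2|<1/k$. Then choose $n_{k+1}\ge n_k+10$ so large that $|\Psi(h_k)-\Psi_k(h_k)|<1/k$, whatever the later choices are. Thus $\Psi(h_k)\to1/\sqrt2$.

Now let $\ell=2^{-n_k}$ and $h=\sqrt2\,\ell$. Put $a=(1+2h^{-2}A)^{-1}$ and $b=UaU^*$. Since $a+b\le2$,
\[
\tfrac12(a+b)-\big(1+h^{-2}(A+UAU^*)\big)^{-1}=\tfrac12(a-b)(a+b)^{-1}(a-b)\ge\tfrac14(a-b)^2 .
\]
Hence $\Psi(h)-\Psi_0(h)\ge\frac h4\|a-b\|_2^2$.

The operator $1-a$ is the Green operator of $1-\ell^2d^2/d\tau^2$ with the conditions $f'(0)=f(1)=0$. On $[\frac18,\frac78]^2$ its kernel is
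\[
\mathcal G(\tau,\tau')=(2\ell)^{-1}e^{-|\tau-\tau'|/\ell}+O(1).
\]
The kernel of $1-b$ is $\mathcal G(\sigma\tau,\sigma\tau')$.

The map $\sigma$ permutes the dyadic intervals of length $4\ell$. At least half of them lie in $[\frac18,\frac78]$ together with their images. If $\tau$ and $\tau'$ lie in the second and third quarters of such an interval, then $|\tau-\tau'|\le2\ell$ and $|\sigma\tau-\sigma\tau'|\ge|\tau-\tau'|+\ell$. So for large $k$ the two kernels differ by at least $c/\ell$ on a set of measure at least $\ell/8$. Thus $\|a-b\|_2^2\gtrsim1/\ell$, and $\limsup_{h\to0}\Psi(h)>1/\sqrt2$.
\end{proof}

It remains to realize $T_0$ on the critical set of a boundary. This uses the idea of Whitney's example \cite{Wh}.

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
Let $\eps>0$ be small. Construct a Cantor set in $[0,1]$ by removing, at step $n$, a central open interval of length $\eps2^{-n}n^{-2}$ from each of the $2^{n-1}$ remaining intervals. Let $E\subset\R^d$ be its $d$-th power. Then $|E|\ge(1-\eps)^d$.

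Interleave the binary addresses of the $d$ coordinates of $x\in E$. Let $\varphi_1(x)\in[0,1]$ have the resulting digits. Let $\varphi_2(x)-2$ have the same digits, changed in the positions $n_k$. Under normalized Lebesgue measure on $E$, the pair $(\varphi_1,\varphi_2)$ is distributed as $(\tau,2+\sigma\tau)$ with $\tau$ uniform. So the operator $T_E$ with kernel $1_E(x)1_{\{\varphi_1(x)<t<\varphi_2(x)\}}$ has the singular values of $|E|^{1/2}T_0$. By Lemma \ref{l:osc},
\begin{equation}\label{e:gap}
\limsup_{h\to0}\Psi_{T_E}(h)-\liminf_{h\to0}\Psi_{T_E}(h)\ge c_0>0,
\end{equation}
with $c_0$ independent of $\eps$.

If the addresses of $x,x'\in E$ first differ at step $n$, then $|x-x'|\ge\eps2^{-n}n^{-2}$ and $|\varphi_i(x)-\varphi_i(x')|\le2^{-d(n-1)}$. Hence
\[
|\varphi_i(x)-\varphi_i(x')|\le C_{\eps,\alpha}|x-x'|^{d-1+\alpha}\quad\text{for every }0<\alpha<1 .
\]
Prescribe the value $0$ on $E$ for all derivatives of orders $1,\dots,d-1$. Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St} extends $\varphi_i$ to a function in $C^{d-1,\alpha}(\R^d)$, and the extension does not depend on $\alpha$.

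Let $O\supset E$ be a bounded open set with $|O\setminus E|<\eps$. Using a smooth cut-off, we may assume that $-\frac14<\varphi_1<\frac54$ and $\frac74<\varphi_2<\frac{13}4$. We may also assume that $\varphi_1=\frac12$ and $\varphi_2=\frac52$ outside a compact set $O'$ with $E\subset O'\subset O$. Choose a smooth $\psi\ge0$ that vanishes near $O'$, exceeds $1$ outside $O$, and has $1$ as a regular value. Put
\[
\Omega=\{(t,x):\ (t-\varphi_1(x))(\varphi_2(x)-t)>\psi(x)\}.
\]
For $x$ near $O'$, the boundary consists of the two graphs $t=\varphi_i(x)$. For $x\notin O'$, it is the smooth hypersurface $(t-\frac32)^2+\psi(x)=1$. So $\Omega$ is bounded and has the required regularity.

The kernel of $T_{1_\Omega}-T_E$ vanishes unless $x\in O\setminus E$, and for each $x$ it has at most two jumps, of size $1$. Lemma \ref{l:low} gives $\tn{T_{1_\Omega}-T_E}\lesssim\sqrt\eps$ and $\tn{T_E}\lesssim1$. By \eqref{e:stab},
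\[
\limsup_{h\to0}|\Psi_{T_{1_\Omega}}(h)-\Psi_{T_E}(h)|\lesssim\eps^{1/4}.
\]
For small $\eps$, \eqref{e:gap} shows that $\Psi_{T_{1_\Omega}}$ has no limit. Therefore $ns_n(1_\Omega)$ does not converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AGU} F.~Arbes, C.~Greif, and K.~Urban. The Kolmogorov $N$-width for linear transport: exact representation and the influence of the data. arXiv:2305.00066.

\bibitem{Ba} A.~I. Barvinok. Problems of distance geometry and convex properties of quadratic maps. \emph{Discrete Comput. Geom.}, 13:189--202, 1995.

\bibitem{Bates} S.~M. Bates. Toward a precise smoothness hypothesis in Sard's theorem. \emph{Proc. Amer. Math. Soc.}, 117:279--283, 1993.

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak. Estimates of singular numbers of integral operators. \emph{Russian Math. Surveys}, 32(1):15--89, 1977.

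\bibitem{EEH} D.~E. Edmunds, W.~D. Evans, and D.~J. Harris. Two-sided estimates of the approximation numbers of certain Volterra integral operators. \emph{Studia Math.}, 124:59--80, 1997.

\bibitem{ELMV} V.~Ehrlacher, D.~Lombardi, O.~Mula, and F.-X. Vialard. Nonlinear model reduction on metric spaces. Application to one-dimensional conservative PDEs in Wasserstein spaces. \emph{ESAIM Math. Model. Numer. Anal.}, 54:2159--2197, 2020.

\bibitem{FM} J.~Feldman and C.~C. Moore. Ergodic equivalence relations, cohomology, and von Neumann algebras. I, II. \emph{Trans. Amer. Math. Soc.}, 234:289--359, 1977.

\bibitem{GLP} K.~Glover, J.~Lam, and J.~R. Partington. Rational approximation of a class of infinite-dimensional systems I: singular values of Hankel operators. \emph{Math. Control Signals Systems}, 3:325--344, 1990.

\bibitem{GU} C.~Greif and K.~Urban. Decay of the Kolmogorov $N$-width for wave problems. \emph{Appl. Math. Lett.}, 96:216--222, 2019.

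\bibitem{GS} U.~Grenander and G.~Szeg\H o. \emph{Toeplitz forms and their applications}. University of California Press, 1958.

\bibitem{Ha} U.~Haagerup. $L^p$-spaces associated with an arbitrary von Neumann algebra. In \emph{Alg\`ebres d'op\'erateurs et leurs applications en physique math\'ematique}, pages 175--184. CNRS, Paris, 1979.

\bibitem{HPU} J.~S. Hesthaven, B.~Peherstorfer, and B.~Unger. Nonlinear model reduction for transport-dominated problems. arXiv:2602.01397.

\bibitem{Is} R.~S. Ismagilov. On $n$-dimensional diameters of compacts in a Hilbert space. \emph{Funct. Anal. Appl.}, 2:125--132, 1968.

\bibitem{IU} R.~S. Ismagilov and K.~V. Uskov. Asymptotics of the $n$-widths of a Wiener spiral in complex Hilbert space. \emph{Math. Notes}, 89:645--651, 2011.

\bibitem{Kr} S.~N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.}, 10:217--243, 1970.

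\bibitem{Lo} E.~N. Lomakina. Estimates for the approximation numbers of one class of integral operators. I. \emph{Siberian Math. J.}, 44:147--159, 2003.

\bibitem{OR} M.~Ohlberger and S.~Rave. Reduced basis methods: success, limitations and future challenges. In \emph{Proceedings of the Conference Algoritmy}, pages 1--12, 2016.

\bibitem{Pa} G.~Pataki. On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues. \emph{Math. Oper. Res.}, 23:339--358, 1998.

\bibitem{PY} A.~Pushnitski and D.~Yafaev. Localization principle for compact Hankel operators. \emph{J. Funct. Anal.}, 270:3591--3621, 2016.

\bibitem{Si} B.~Simon. A canonical decomposition for quadratic forms with applications to monotone convergence theorems. \emph{J. Funct. Anal.}, 28:377--385, 1978.

\bibitem{St} E.~M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

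\bibitem{TSSMV} U.~Tantipongpipat, S.~Samadi, M.~Singh, J.~Morgenstern, and S.~Vempala. Multi-criteria dimensionality reduction with applications to fairness. In \emph{Advances in Neural Information Processing Systems 32}, 2019.

\bibitem{Wh} H.~Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.}, 1:514--517, 1935.

\end{thebibliography}
\end{document}
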